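\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A short proof of the polynomial rate for the spectral gap of Weil-Petersson random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hide, Macera and Thomas that a Weil-Petersson random closed hyperbolic surface of genus $g$ has spectral gap at least $\frac14-O(g^{-c})$ with probability tending to $1$. The proof allows any $c<\frac18$.

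We also use the polynomial method, but we need no higher order genus expansions. The recursions for Weil-Petersson volumes are rearranged into a linear system whose coefficients are affine in $\frac{1}{2g-2}$, and a contraction argument shows that ratios of volumes are uniformly close to polynomials in this variable.

{\footnotesize\tableofcontents}
\end{abstract}

\section{Introduction}

Let $X$ be a closed connected hyperbolic surface, and let
\[
0=\lambda_0(X)<\lambda_1(X)\le\lambda_2(X)\le\cdots
\]
be the eigenvalues of its Laplacian. Huber \cite{Hub} showed that the spectral gap $\lambda_1(X)$ is at most $\frac14+o(1)$ as the genus grows. This paper is about how close a random surface comes to that bound.

Write $\mathbb{P}_g$ for the Weil-Petersson probability measure on the moduli space $\M_g$ of genus $g$ surfaces, and $\E_g$ for the expectation. We prove the following.

\begin{thm}\label{thm:main}
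Let $0<c<\frac18$ and $\eta>0$. As $g\to\infty$,
\[
\E_g\left[\#\left\{j\ge1:\lambda_j(X)\le\tfrac14-g^{-c}\right\}\right]=O_{c,\eta}\left(g^{8c-1+\eta}\right).
\]
In particular, $\mathbb{P}_g\left[\lambda_1(X)>\frac14-g^{-c}\right]\to1$.
\end{thm}

The last assertion, for some unspecified $c>0$, is the main theorem of Hide, Macera and Thomas \cite{HMT}. Our contribution is a much shorter proof, which also yields a value for the exponent.

\begin{rem}
We use no result of \cite{HMT}. The inputs are the trace formula, Mirzakhani's integration formula, three recursions for volumes, the leading asymptotics of $V_{g,n}$ for $n\le3$, and standard bounds on volumes and geodesics. They are stated in \S\ref{ss:background}, \S\ref{ss:volumes} and \S\ref{ss:prelim}.
\end{rem}

\subsubsection*{Motivation}

Comparison with random matrices and random regular graphs suggests that $\lambda_1$ fluctuates around $\frac14$ on the scale $g^{-2/3}$; see \cite[\S1]{HMT}. A polynomial rate is a first step towards this prediction, so it is useful to have a proof in which the loss in the exponent can be located. Here the whole loss comes from one application of Markov's polynomial inequality (Remark \ref{rem:eight}).

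\subsection{Related work}

\subsubsection*{Spectral gaps in the Weil-Petersson model}

Mirzakhani \cite{Mi13} proved that $\lambda_1$ is bounded below with high probability. Wu and Xue \cite{WX} and Lipnowski and Wright \cite{LW} reached $\frac3{16}-\ep$. Anantharaman and Monk \cite{AM1,AM2} reached $\frac14-\ep$ through a detailed study of the coefficients in the genus expansion of the trace formula. Surfaces of large genus with gap tending to $\frac14$ had first been constructed, using random covers, by Hide and Magee \cite{HM}.

\subsubsection*{The polynomial method and volume expansions}

The polynomial method is due to Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}. Magee, Puder and van Handel \cite{MPV} extended it to statistics that are only approximately polynomial, and \cite{HMT} combined it with the trace formula.

The hardest part of \cite{HMT} is its Theorem 4.2. This is a version of the expansions of Mirzakhani and Zograf \cite{MZ} with explicit remainders at every order. It is proved by a simultaneous induction on four expansions, which follows each coefficient of the error polynomials. The recent extensions to surfaces with cusps, by Huang \cite{Hua} and by He, Hide, Macera, Thomas, Wu and Zhang \cite{HHMTWZ}, both take that theorem as input. Wang et al.\ \cite{Wang} obtain expansions of $V_{g,n}$ with factorial remainders by another route, a deformation to pure $\psi$-class intersection numbers.

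\subsection{Overview of the proof}

\subsubsection*{The polynomial method with one test function}

Throughout, $N=2g-2$. Let $\mathcal{P}(X)$ be the set of primitive oriented closed geodesics on $X$. For a compactly supported function $\phi$, put
\[
G_\phi(\ell)=\sum_{k\ge1}\frac{\ell\,\phi(k\ell)}{2\sinh(k\ell/2)},\qquad
\Psi_\phi(N)=\frac{V_g}{V_{g-1,2}}\,\E_g\Bigg[\sum_{\gamma\in\mathcal{P}(X)}G_\phi(\ell_\gamma)\Bigg].
\]
Here $V_{g,n}$ is the Weil-Petersson volume of $\M_{g,n}$ and $V_g=V_{g,0}$. The prefactor is $1+O(1/g)$, so $\Psi_\phi$ is essentially the expected geodesic term in the trace formula. In the next two theorems, $A\ge4$ is a universal even integer, chosen in \S\ref{ss:contraction}.

\begin{thm}\label{thm:geodesic}
Let $L\ge1$ be an integer and $D=100L$. Let $\phi:\R\to[-1,1]$ be continuous and supported in $[-L,L]$. There is a real polynomial $P$ of degree less than $D$ such that
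\[
\left|\Psi_\phi(N)-P(1/N)\right|\le Ce^{-L}\qquad\text{for all even }N\ge AD^2.
\]
Moreover, as $N\to\infty$, $\Psi_\phi(N)$ converges to
\[
\Psi_\phi(\infty):=\int_0^\infty\frac{4\sinh^2(\ell/2)}{\ell}\,G_\phi(\ell)\dd\ell.
\]
\end{thm}

This is not an asymptotic expansion. The error does not decay with $N$, and nothing is claimed about the coefficients of $P$. It is nevertheless enough, because we take $L$ to be a power of $g$.

We apply it to a single test function, a smoothed indicator of the eigenvalues below $\frac14-g^{-c}$. The spectral side of the trace formula gives $|\Psi_\phi(N)|\le CN$, and Markov's polynomial inequality improves this to $\Psi_\phi(N)=\Psi_\phi(\infty)+O(L^8/N+e^{-L})$. Up to a negligible error, $\Psi_\phi(\infty)$ is the contribution of $\lambda_0$. This leaves no room for other small eigenvalues.

\subsubsection*{Regularity of volumes by contraction}

We index volumes by the \emph{level} $m=2g-2+n$. Set $W_{m,n}(\bx)=V_{g,n}(\bx)$ if $m=2g-2+n\ge1$ for an integer $g\ge0$, and $W_{m,n}(\bx)=0$ otherwise. Set $W_{m,n}=W_{m,n}(\mathbf{0})$, so that $W_{N,2}=V_{g-1,2}$. The following replaces the expansions of \cite[\S4]{HMT}.

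\begin{thm}\label{thm:volumes}
Let $D\ge100$, $0\le s\le D$ and $n\ge1$ be integers, and let $\bx\in[0,\infty)^n$. There is a real polynomial $P$ of degree less than $D$ such that
\[
\left|\frac{W_{N-s,n}(\bx)}{W_{N,2}}-P(1/N)\right|\le C\,2^{n-D}D^{-2s}e^{|\bx|}\qquad\text{for all even }N\ge AD^2.
\]
\end{thm}

Divide all coefficients of the volume polynomials of levels $N,N-1,\dots,N-D$ by the one number $W_{N,2}$. Mirzakhani's recursion and the KdV relation express each ratio of level $N$ as $1$ plus a linear combination of ratios of lower level, up to a tiny error. The dilaton equation expresses each ratio of lower level as $1/N$ times a linear combination of ratios of the same or the next higher level. Together they form a closed linear system whose coefficients are affine in $1/N$.

In a suitable weighted norm this system is a contraction. Consequently, each extra degree halves the distance from its solution to the polynomials. There is no induction on the genus, and no expansions are multiplied, inverted or recentred.

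\subsubsection*{Sources of the ideas}

The closed system and the contraction argument are, to our knowledge, new. So is the use of uniform approximation in place of expansions in this model. Other ingredients are borrowed.
\begin{itemize}
\item The overall strategy is that of \cite{CGTV,MPV,HMT}.
\item Differencing Mirzakhani's recursion and telescoping goes back to \cite{Mi13,MZ}.
\item Sorting geodesics by the subsurface they fill comes from \cite{MP,NWX,WX,AM1}. The largest complementary component is singled out in \cite{HMT}, and the other components are glued to the filled subsurface in \cite[Lemma 2.9]{HHMTWZ}. We build this gluing into the integration, so that only products of two volumes occur.
\item Cancelling the contribution of $\lambda_0$, which removes the need for Mirzakhani's gap, appears in \cite{Hua,HHMTWZ}. A single polynomial test is used in \cite{Hua} for a fixed spectral window.
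\end{itemize}

\subsection*{Organisation of the paper}

Section \ref{s:geom} deduces Theorem \ref{thm:geodesic} from Theorem \ref{thm:volumes}, and Section \ref{s:main} deduces Theorem \ref{thm:main}. Theorem \ref{thm:volumes} is proved in Section \ref{s:vol}, which uses only the background material of \S\ref{ss:background} and \S\ref{ss:volumes}.

\subsection*{Notation}

The letter $C$ stands for a positive universal constant, not always the same one. For a tuple $\bd=(d_1,\dots,d_n)$ of non-negative numbers, $|\bd|=\sum d_i$. For integer tuples we call $\|\bd\|=|\bd|+n$ the \emph{size} of $\bd$, and $0^n$ is the tuple of $n$ zeros. The Fourier transform is $\hat\phi(r)=\int_\R e^{-iru}\phi(u)\dd u$.

Given $D$, let $\mathcal{N}_D$ be the set of even integers $N\ge AD^2$. For a bounded function $u:\mathcal{N}_D\to\R$ and $k\ge0$, put
\[
\delta_k(u)=\min_{\deg P<k}\ \sup_{N\in\mathcal{N}_D}|u(N)-P(1/N)|,
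\]
so that $\delta_0$ is the sup norm. Each $\delta_k$ is a seminorm, and
\begin{equation}\label{eq:delta}
\delta_{k+1}(u)\le\delta_k(u),\qquad \delta_{k+1}(u/N)\le\frac{\delta_k(u)}{AD^2}.
\end{equation}
Since $\delta_k\le\delta_0$, the triangle inequality for $\delta_k$ extends to uniformly convergent series. It also extends to integrals, against finite measures, of compactly parametrised families that are continuous in the sup norm.

\section{Geometric estimates}\label{s:geom}

In this section we prove Theorem \ref{thm:geodesic}, assuming Theorem \ref{thm:volumes}.

\subsection{Background}\label{ss:background}

\subsubsection*{Volume polynomials}

Let $\M_{g,n}(\bx)$ be the moduli space of genus $g$ hyperbolic surfaces with $n$ labelled geodesic boundary components of lengths $\bx$. Let $V_{g,n}(\bx)$ be its Weil-Petersson volume. All integrals over moduli spaces are orbifold integrals, so $V_{1,1}=\pi^2/12$. By Mirzakhani \cite{Mi07a,Mi07b},
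\begin{equation}\label{eq:poly}
W_{m,n}(\bx)=\sum_{\bd\in\mathbb{Z}_{\ge0}^n}[\bd]_m\prod_{i=1}^n\frac{(x_i/2)^{2d_i}}{(2d_i+1)!}.
\end{equation}
The coefficients $[\bd]_m$, which we call \emph{brackets}, are non-negative and symmetric in the entries of $\bd$. They vanish unless $m=2g-2+n\ge1$ for an integer $g\ge0$ with $|\bd|\le3g-3+n$. In \cite{MZ} they are written $[\tau_{d_1}\cdots\tau_{d_n}]_{g,n}$. A bracket with a negative entry is zero by convention.

\subsubsection*{The trace formula}

Write $\lambda_j=\frac14+r_j^2$. Let $\phi$ be even, continuous and compactly supported, and suppose that $h=\hat\phi$ is $O((1+|r|)^{-4})$ on the strip $|\operatorname{Im}r|\le1$. Selberg's trace formula \cite[Theorem 9.5.3]{Bu} reads
\[
\sum_{j\ge0}h(r_j)=(g-1)\mathcal{I}(h)+\sum_{\gamma\in\mathcal{P}(X)}G_\phi(\ell_\gamma),\qquad
\mathcal{I}(h)=\int_\R h(r)\,r\tanh(\pi r)\dd r.
\]
Taking expectations gives
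\begin{equation}\label{eq:trace}
\E_g\Bigg[\sum_{j\ge0}h(r_j)\Bigg]=(g-1)\mathcal{I}(h)+\frac{V_{g-1,2}}{V_g}\Psi_\phi(N).
\end{equation}

\subsubsection*{The integration formula}

A \emph{splitting} of $X$ is an ordered pair $(Y,Z)$ of connected compact subsurfaces with geodesic boundary such that $X=Y\cup Z$ and $Y\cap Z=\partial Y=\partial Z\ne\emptyset$. It has \emph{type} $(s,n)$ if $|\chi(Y)|=s$ and $Y$ has $n$ boundary components. Then $|\chi(Z)|=N-s$.

We use two cases of Mirzakhani's formula \cite[Theorem 7.1 and Lemma 7.3]{Mi07a}, for $g\ge3$ and for non-negative or absolutely integrable functions. First, summing over oriented non-separating simple closed geodesics,
\begin{equation}\label{eq:int1}
\int_{\M_g}\sum_\gamma G(\ell_\gamma)\dd X=\int_0^\infty W_{N,2}(\ell,\ell)\,G(\ell)\,\ell\dd\ell.
\end{equation}
Second, let $s=2g_0-2+n$ with $1\le s<N$, and let $T(Y)$ depend only on the isometry class of $Y$. Summing over splittings of type $(s,n)$,
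\begin{equation}\label{eq:int2}
\int_{\M_g}\sum_{(Y,Z)}T(Y)\dd X=\frac1{n!}\int_{(0,\infty)^n}\Bigg(\int_{\M_{g_0,n}(\bx)}T(Y)\dd Y\Bigg)W_{N-s,n}(\bx)\,x_1\cdots x_n\dd\bx.
\end{equation}
This is the usual unfolding; compare \cite[Theorem 6.1]{AM1}. Once the $n$ curves are labelled, a split surface is described by their lengths $\bx$, the two pieces, and twists in $\prod\R/x_i\mathbb{Z}$. By Wolpert's formula, the measure is the product measure in these coordinates.

\subsubsection*{Filling geodesics}

Let $\gamma$ be a primitive non-simple closed geodesic. Take a regular neighbourhood of $\gamma$, add the complementary discs, and straighten the boundary curves to geodesics. The result is the connected subsurface $S(\gamma)$ \emph{filled} by $\gamma$. Two of its boundary components may coincide in $X$. By \cite[Proposition 47]{NWX} (see also \cite[Proposition 7]{WX}), its boundary has length at most $2\ell_\gamma$ and its area is at most $4\ell_\gamma$. Hence
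\begin{equation}\label{eq:fill}
\ell(\partial S(\gamma))\le2\ell_\gamma,\qquad|\chi(S(\gamma))|\le\ell_\gamma.
\end{equation}
For simple $\gamma$ we set $S(\gamma)=\partial S(\gamma)=\gamma$, and \eqref{eq:fill} still holds. If $\gamma$ lies in a subsurface $Y$ with geodesic boundary, the whole construction takes place in $Y$. So $S(\gamma)$ is contained in $Y$ and depends only on $(Y,\gamma)$.

\begin{lem}\label{lem:count}
Let $Y$ be a compact connected hyperbolic surface with non-empty geodesic boundary and $|\chi(Y)|=s$. Then $Y$ contains at most $se^{L+6}$ primitive oriented non-simple closed geodesics of length at most $L$, and each has length at least $1$.
\end{lem}

\begin{proof}
Primitive closed geodesics of length at most $2\operatorname{arcsinh}1$ are simple \cite[Chapter 4]{Bu}. A closed surface of genus $g'$ has at most $(g'-1)e^{L+6}$ oriented closed geodesics of length at most $L$ that are not iterates of these short ones \cite[Lemma 6.6.4]{Bu}. Apply this to the double of $Y$, which has genus $s+1$.
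\end{proof}

\subsection{Estimates for Weil-Petersson volumes}\label{ss:volumes}

For $m\ge1$, put
\[
w_m=(4\pi^2)^m\,m!\,m^{-3/2}.
\]
By \cite[Theorem 1.2]{MZ}, there is a $\kappa>0$ such that, for $0\le n\le3$ and $m\equiv n\pmod 2$,
\begin{equation}\label{eq:MZ}
W_{m,n}=\kappa w_m\left(1+O(1/m)\right).
\end{equation}
In particular, $V_{g-1,2}/V_g=1+O(1/g)$ and $W_{N,2}\ge w_N/C$.

By \cite[Lemma 3.2]{Mi13}, we have $[\bd]_m\le W_{m,n}$ for $\bd$ with $n$ entries, and $W_{m,n+2}\le W_{m,n}$ for $n\ge2$. Together with \eqref{eq:MZ} and \eqref{eq:poly}, these give
\begin{equation}\label{eq:envelope}
[\bd]_m\le Cw_m,\qquad W_{m,n}(\bx)\le Cw_me^{|\bx|/2}
\end{equation}
for all $m$, $n$, $\bd$ and $\bx$. We also need the limit
\begin{equation}\label{eq:sinh}
\lim_{N\to\infty}\frac{W_{N,2}(\ell,\ell)}{W_{N,2}}=\frac{4\sinh^2(\ell/2)}{\ell^2}
\end{equation}
from \cite[Proposition 3.1]{MP}. It is reproved in Remark \ref{rem:sinh}.

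\begin{lem}\label{lem:w}
Let $D\ge100$.
\begin{enumerate}
\item[(a)] $w_s\le40^sD^{s-1}$ for $1\le s\le D$.
\item[(b)] $w_{m-s}\le m^{-s}w_m$ for $0\le s<m$.
\item[(c)] $\sum_{s=D}^{m-D}w_sw_{m-s}\le2^{-D}m^{-2}w_m$ for $m\ge D^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $s!\le s^{s-1}$. For $1\le s<m$ we have
\[
\frac{w_sw_{m-s}}{w_m}=\left(\frac{m}{s(m-s)}\right)^{3/2}\binom ms^{-1}\le3\binom ms^{-1}\le3\left(\frac sm\right)^s.
\]
Since $w_s\ge(4\pi^2/e)^ss^{s-3/2}\ge3s^s$, this gives (b). In (c), every binomial coefficient is at least $\binom mD\ge(m/D)^D\ge m^{D/2}$. So the sum is at most $3m^{1-D/2}w_m$, and $3m^{3-D/2}\le3D^{6-D}\le2^{-D}$.
\end{proof}

By \eqref{eq:envelope} and (b), for even $N$ and $0\le s<N$,
\begin{equation}\label{eq:apriori}
0\le\frac{[\bd]_{N-s}}{W_{N,2}}\le CN^{-s}.
\end{equation}
It follows from \eqref{eq:poly} that $W_{N-s,n}(\bx)/W_{N,2}$ is continuous in $\bx$, uniformly in $N$. We may therefore integrate the bound of Theorem \ref{thm:volumes} against compactly supported finite measures.

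\subsection{The contribution of non-separating simple geodesics}

For the rest of the section, $L$, $D$ and $\phi$ are as in Theorem \ref{thm:geodesic}, $G=G_\phi$, and $N\in\mathcal{N}_D$. At most $L/\ell$ terms in the sum defining $G(\ell)$ are non-zero, and each has modulus at most $1$. Thus
\begin{equation}\label{eq:G}
|G(\ell)|\le L/\ell,\qquad G(\ell)=0\ \text{ for }\ell>L.
\end{equation}
Write $\Psi_\phi=\Psi_1+\Psi_2$, where $\Psi_1$ is the contribution of the non-separating simple geodesics.

\begin{prop}\label{prop:simple}
We have $\delta_D(\Psi_1)\le Ce^{4L}2^{-D}$, and $\Psi_1(N)\to\Psi_\phi(\infty)$ as $N\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:int1},
\[
\Psi_1(N)=\int_0^L\frac{W_{N,2}(\ell,\ell)}{W_{N,2}}\,G(\ell)\,\ell\dd\ell.
\]
The measure $G(\ell)\ell\dd\ell$ has total variation at most $L^2\le e^{2L}$. The bound now follows from Theorem \ref{thm:volumes} with $s=0$ and $n=2$. The limit follows from \eqref{eq:sinh} by dominated convergence.
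\end{proof}

\subsection{The contribution of the remaining geodesics}

\begin{prop}\label{prop:rest}
We have $\delta_D(\Psi_2)\le Ce^{7L}2^{-D}$, and $\Psi_2(N)\to0$ as $N\to\infty$.
\end{prop}

Let $\mathcal{P}'(X)\subset\mathcal{P}(X)$ consist of the geodesics that are non-simple, or simple and separating. Say that a primitive closed geodesic $\gamma$ \emph{spans} a bordered surface $Y$ if $\gamma\subset Y$ and $\partial Y\subset\partial S(\gamma)$. This depends only on $(Y,\gamma)$. A simple geodesic spans $Y$ exactly when it is the whole boundary of $Y$. Summing over oriented geodesics, define
\[
T(Y)=\sum_{\gamma\text{ spans }Y}G(\ell_\gamma),\qquad T^+(Y)=\sum_{\gamma\text{ spans }Y}|G(\ell_\gamma)|.
\]

\begin{lem}\label{lem:split}
For every $X\in\M_g$, with sums over splittings of $X$,
\[
\Bigg|\sum_{\gamma\in\mathcal{P}'(X)}G(\ell_\gamma)-\sum_{\substack{(Y,Z)\\|\chi(Y)|\le D}}T(Y)\Bigg|\le\sum_{\substack{(Y,Z)\\D<|\chi(Y)|\le N-D}}T^+(Y).
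\]
\end{lem}

\begin{proof}
A geodesic that spans the first piece of a splitting belongs to $\mathcal{P}'(X)$. Fix $\gamma\in\mathcal{P}'(X)$ with $\ell_\gamma\le L$. We claim that the splittings $(Y,Z)$ for which $\gamma$ spans $Y$ are exactly those in which $Z$ is the closure of a component of $X\setminus S(\gamma)$.

If $\gamma$ spans $Y$, the interior of $Z$ is connected, is disjoint from $S(\gamma)$ and has its boundary in $S(\gamma)$. So it is a component. Conversely, given a component, let $Y$ be the union of $S(\gamma)$ and all the other components. This is a connected subsurface whose boundary lies in $\partial S(\gamma)$, which proves the claim.

At most one component has $|\chi|\ge N-D$, because $N>2D$. If there is one, then $\gamma$ contributes exactly once to each sum on the left, and the two contributions cancel.

Suppose there is none. By \eqref{eq:fill}, there are at most $L+2$ components, and their values of $|\chi|$ add up to at least $N-L$. Since $N\ge4D^2$ and $L\le D$, one of them has $|\chi|\ge(N-L)/(L+2)\ge D$. So $\gamma$ contributes $|G(\ell_\gamma)|$ to the right hand side at least once.
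\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rest}]
For $s=2g_0-2+n\ge1$ with $n\ge1$, define a signed measure on $(0,\infty)^n$ by
\[
\mathrm{d}\mu_{s,n}(\bx)=\frac1{n!}\Bigg(\int_{\M_{g_0,n}(\bx)}T(Y)\dd Y\Bigg)x_1\cdots x_n\dd\bx.
\]
Define $\mu^+_{s,n}$ in the same way from $T^+$, and let both be zero if there is no such $g_0$. These measures do not depend on $N$, and $|\mu_{s,n}|\le\mu_{s,n}^+$.

By \eqref{eq:fill} and \eqref{eq:G}, they are supported in $\{|\bx|\le2L\}$. There, Lemma \ref{lem:count} and \eqref{eq:G} give
\[
T^+(Y)\le sLe^{L+6}+\frac{2L}{x_1}\mathbf{1}_{n=1},
\]
the second term accounting for simple geodesics. Also $W_{s,n}(\bx)\le Cw_se^L$, and the integral of $x_1\cdots x_n$ over this region is $(2L)^{2n}/(2n)!\le e^{2L}$. So the total mass satisfies
\begin{equation}\label{eq:mass}
\|\mu^+_{s,n}\|\le\frac{C\,s\,w_s\,e^{5L}}{n!}.
\end{equation}

Integrate Lemma \ref{lem:split} using \eqref{eq:int2}, and divide by $W_{N,2}$. We obtain
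\begin{equation}\label{eq:psi2}
\Psi_2(N)=\sum_{s=1}^D\sum_{n\ge1}\int\frac{W_{N-s,n}(\bx)}{W_{N,2}}\dd\mu_{s,n}(\bx)+r(N),
\end{equation}
where, by \eqref{eq:envelope}, \eqref{eq:mass} and Lemma \ref{lem:w}(c),
\[
|r(N)|\le Ce^{6L}\sum_{s=D}^{N-D}\frac{s\,w_sw_{N-s}}{w_N}\le\frac{Ce^{6L}2^{-D}}{N}.
\]
The sum in \eqref{eq:psi2} is finite, since $n\le s+2$. Each of its terms tends to $0$ as $N\to\infty$, by \eqref{eq:apriori}. Hence $\Psi_2(N)\to0$.

Finally, Theorem \ref{thm:volumes}, \eqref{eq:mass} and Lemma \ref{lem:w}(a) bound $\delta_D$ of the sum in \eqref{eq:psi2} by
\[
Ce^{7L}2^{-D}\sum_{s=1}^D s\,w_sD^{-2s}\sum_{n\ge1}\frac{2^n}{n!}\le Ce^{7L}2^{-D}\sum_{s\ge1}\left(\frac{40}{D}\right)^s\le Ce^{7L}2^{-D}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:geodesic}}

Add Propositions \ref{prop:simple} and \ref{prop:rest}, and note that $e^{7L}2^{-D}\le e^{-L}$ for $D=100L$.\qed

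\section{Proof of Theorem \ref{thm:main}}\label{s:main}

\subsection{The master inequality}

The first lemma is the interpolation step of \cite{CGTV}, in the form we need. It rests on Markov's inequality \cite[\S5.1]{BE}: a real polynomial $Q$ of degree at most $D$ satisfies $\|Q'\|_I\le2D^2|I|^{-1}\|Q\|_I$, where $\|\cdot\|_I$ is the sup norm on an interval $I$.

\begin{lem}\label{lem:markov}
Let $P$ be a real polynomial of degree less than $D$, and let $N_0\ge4D^2$ be even. If $|P(1/N)|\le MN$ for all even $N\ge N_0$, then
\[
|P(t)-P(0)|\le4D^4N_0^2M\,t\qquad\text{for }0\le t\le1/N_0.
\]
\end{lem}

\begin{proof}
Put $Q(t)=tP(t)$ and $I=[0,1/N_0]$. Every point of $I$ is within $N_0^{-2}$ of a point $1/N\in I$ with $N$ even, and $|Q(1/N)|\le M$. Thus
\[
\|Q\|_I\le M+N_0^{-2}\cdot2D^2N_0\|Q\|_I\le M+\tfrac12\|Q\|_I.
\]
So $\|Q\|_I\le2M$, and applying Markov's inequality twice gives $\|Q''\|_I\le8D^4N_0^2M$. Since $Q(0)=0$ and $Q'(0)=P(0)$, Taylor's theorem gives $|tP(t)-tP(0)|\le4D^4N_0^2Mt^2$.
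\end{proof}

The hypothesis of Lemma \ref{lem:markov} will come from the following crude bound.

\begin{lem}\label{lem:weyl}
For all sufficiently large $g$, we have $\E_g\big[\sum_{j\ge0}(1+\lambda_j)^{-2}\big]\le Cg$.
\end{lem}

\begin{proof}
Let $\psi(u)=\frac14\max(1-|u|,0)^2$ and $\phi_0=\psi*\psi$. Then $\phi_0$ is supported in $[-2,2]$, $|\phi_0|\le1$, and
\[
h_0(r):=\hat\phi_0(r)=\left(\frac{r-\sin r}{r^3}\right)^2.
\]
This function is positive on $\R\cup i\R$ and asymptotic to $r^{-4}$ in the strip $|\operatorname{Im}r|\le1$. Hence $(1+\lambda_j)^{-2}\le Ch_0(r_j)$. By Theorem \ref{thm:geodesic}, $\Psi_{\phi_0}(N)$ converges as $N\to\infty$. Now apply \eqref{eq:trace}.
\end{proof}

\begin{prop}\label{prop:master}
Let $L\ge C$ be an integer and let $0<\beta\le\frac12$. Let $F:\R\to[-1,1]$ be an even Schwartz function such that $\hat F$ is supported in $[-L,L]$ and
\[
|F(x)|\le\beta x^{-4}\qquad\text{for }x\ge\tfrac12.
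\]
Then for all $g\ge CL^2$,
\[
\Bigg|\E_g\Bigg[\sum_{j\ge1}F\big(\sqrt{\lambda_j}\big)\Bigg]\Bigg|\le C\left(\frac{L^8}{g}+e^{-L}+g\beta\right).
\]
\end{prop}

\begin{proof}
We first put $F$ into the form required by the trace formula. It extends to an even entire function with $|F(z)|=O_{F,k}((1+|z|)^{-k}e^{L|\operatorname{Im}z|})$ for every $k$. Therefore
\[
h(r)=F\Big(\sqrt{r^2+\tfrac14}\Big)
\]
is even and entire. The two square roots $\pm z$ of $r^2+\frac14$ satisfy $|z-r||z+r|=\frac14$, so one of them is within $\frac12$ of $r$. Hence $h$ obeys bounds of the same form as $F$. By the Paley-Wiener theorem, $h=\hat\phi$ for a smooth, real, even $\phi$ supported in $[-L,L]$.

We have $h(r_j)=F(\sqrt{\lambda_j})$ and $h(i/2)=F(0)$. For real $r$ we have $|h(r)|\le\beta(r^2+\frac14)^{-2}$, which gives
\begin{equation}\label{eq:small}
\|\phi\|_\infty\le2\beta\le1,\qquad|\mathcal{I}(h)|\le4\beta.
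\end{equation}

Next we compare $\Psi_\phi(N)$ with its limit. Put $D=100L$ and $N_0=AD^2$, and let $P$ be given by Theorem \ref{thm:geodesic}. The hypotheses imply $|F(\sqrt\lambda)|\le C(1+\lambda)^{-2}$ for $\lambda\ge0$. So \eqref{eq:trace}, \eqref{eq:small} and Lemma \ref{lem:weyl} give $|\Psi_\phi(N)|\le CN$ for \emph{every} even $N\ge N_0$. Therefore $|P(1/N)|\le CN$ for all these $N$, and Lemma \ref{lem:markov} gives
\[
|P(1/N)-P(0)|\le CL^8/N.
\]
Letting $N\to\infty$ in Theorem \ref{thm:geodesic} shows that $|P(0)-\Psi_\phi(\infty)|\le Ce^{-L}$. Hence, for even $N\ge N_0$,
\begin{equation}\label{eq:rate}
|\Psi_\phi(N)-\Psi_\phi(\infty)|\le C\left(L^8/N+e^{-L}\right).
\end{equation}

It remains to evaluate
\[
\Psi_\phi(\infty)=\sum_{k\ge1}\int_0^\infty\frac{2\sinh^2(\ell/2)}{\sinh(k\ell/2)}\,\phi(k\ell)\dd\ell.
\]
Since $F(0)=h(i/2)=\int_0^\infty2\cosh(\ell/2)\phi(\ell)\dd\ell$, the term $k=1$ equals $F(0)-2\int_0^\infty e^{-\ell/2}\phi(\ell)\dd\ell$. For $k\ge2$, convexity gives $\sinh(k\ell/2)\ge\frac k2\sinh\ell\ge k\sinh^2(\ell/2)$, so the $k$th term has modulus at most $2L\|\phi\|_\infty/k^2$. Thus
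\begin{equation}\label{eq:limit}
|\Psi_\phi(\infty)-F(0)|\le CL\beta.
\end{equation}
Insert \eqref{eq:small}, \eqref{eq:rate}, \eqref{eq:limit} and $V_{g-1,2}/V_g=1+O(1/g)$ into \eqref{eq:trace}. The term $j=0$ on the left is $F(0)$, and cancelling it gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Decreasing $\eta$ if necessary, assume $8c+\eta<1$. Fix an even Schwartz function $\rho\ge0$ with $\int\rho=1$ and $\hat\rho$ supported in $[-1,1]$. For instance, take a multiple of $\hat\psi^2$, where $\psi\in C_c^\infty(-\frac12,\frac12)$ is real, even and non-zero. For large $g$, put
\[
\ep=g^{-c},\qquad a=\tfrac12-\ep,\qquad L=\lceil g^{c+\eta/8}\rceil,\qquad F(x)=\int_{L(x-a)}^{L(x+a)}\rho(u)\dd u.
\]
Then $F$ is the convolution of $\mathbf{1}_{[-a,a]}$ with $L\rho(L\,\cdot)$. So it is an even Schwartz function, $0\le F\le1$, and $\hat F$ is supported in $[-L,L]$.

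If $0\le\lambda\le\frac14-\ep$, then $\sqrt\lambda\le a$. For large $g$ this gives
\[
F(\sqrt\lambda)\ge\int_0^{La}\rho(u)\dd u\ge\tfrac13.
\]
If $x\ge\frac12$, then $x-a\ge2\ep x$, and so $L(x-a)\ge2g^{\eta/8}x$. The rapid decay of $\rho$ then gives $F(x)\le\beta x^{-4}$ with $\beta=O_\eta(g^{-2})$.

Since $L^2=o(g)$, Proposition \ref{prop:master} applies for large $g$. We conclude that
\[
\E_g\left[\#\left\{j\ge1:\lambda_j\le\tfrac14-\ep\right\}\right]\le3\,\E_g\Bigg[\sum_{j\ge1}F\big(\sqrt{\lambda_j}\big)\Bigg]=O_{c,\eta}\left(g^{8c-1+\eta}\right).
\]
The left hand side bounds $\mathbb{P}_g[\lambda_1\le\frac14-\ep]$, which therefore tends to $0$.\qed

\begin{rem}\label{rem:eight}
The exponent $8$ comes from the factor $D^4N_0^2$ in Lemma \ref{lem:markov}, with $D\asymp L$ and $N_0\asymp L^2$.
\end{rem}

\section{Polynomial approximation of Weil-Petersson volumes}\label{s:vol}

We now prove Theorem \ref{thm:volumes}. Fix $D\ge100$. For $0\le s\le D$, a non-empty tuple $\bd$ and even $N\ge2D^2$, put
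\[
v_{s,\bd}(N)=\frac{[\bd]_{N-s}}{W_{N,2}}.
\]
By \eqref{eq:apriori}, $0\le v_{s,\bd}(N)\le CN^{-s}$. Also $v_{0,(0,0)}=1$, and $v_{0,\bd}=0$ if $\bd$ has an odd number of entries. None of the constants $C$ in this section depends on $A$.

\subsection{Preliminaries}\label{ss:prelim}

We recall recursions (Ia), (II) and (III) of \cite[\S2]{MZ}, rewritten in terms of the level. The first is from \cite{LX}, the second from \cite{DN,LX} and the third from \cite{Mi07a}. Sums over $m_1,m_2$ run over positive integers, and $\be_I$ is the subtuple of $\be$ with indices in $I$.

\begin{thm}\label{thm:rec}
The brackets satisfy the following identities.
\begin{enumerate}
\item[(i)] (KdV relation.) If $n\ge2$ and $m=2g-2+n$ with $g\ge1$, then
\begin{equation}\label{eq:kdv}
[1,0^{n-1}]_m-[0^{n+2}]_m=6\sum_{m_1+m_2=m}\ \sum_{I\sqcup J=\{1,\dots,n-2\}}[0^{|I|+2}]_{m_1}[0^{|J|+2}]_{m_2}.
\end{equation}
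\item[(ii)] (Dilaton equation.) For $m\ge1$,
\begin{equation}\label{eq:dilaton}
m\,[\bd]_m=\sum_{l\ge1}c_l\,[l,\bd]_{m+1},\qquad c_l=\frac{(-1)^{l-1}\,l\,\pi^{2l-2}}{2\,(2l+1)!}.
\end{equation}
\item[(iii)] (Mirzakhani's recursion.) Let $m\ge2$, $d\ge0$ and $\be=(e_1,\dots,e_n)$ with $n\ge0$. Then
\[
[d,\be]_m=\sum_{l\ge0}a_l\,R_m(d+l,\be),
\]
where $a_l=(1-2^{1-2l})\zeta(2l)$ and
\begin{align*}
R_m(p,\be)={}&8\sum_{t=1}^n(2e_t+1)\,[p+e_t-1,\be_{\{1,\dots,n\}\setminus\{t\}}]_{m-1}+16\sum_{i+j=p-2}[i,j,\be]_{m-1}\\
&+16\sum_{i+j=p-2}\ \sum_{m_1+m_2=m-1}\ \sum_{I\sqcup J=\{1,\dots,n\}}[i,\be_I]_{m_1}[j,\be_J]_{m_2}.
\end{align*}
\end{enumerate}
\end{thm}

In each identity only finitely many terms are non-zero. Subtracting two instances of (iii) gives
\begin{equation}\label{eq:diff}
[d,\be]_m-[d+1,\be]_m=\sum_{l\ge0}b_l\,R_m(d+l,\be),\qquad b_l=a_l-a_{l-1},
\end{equation}
with $a_{-1}=0$. We have $b_0=\frac12$ and $b_1=\frac{\pi^2}{12}-\frac12$. For $l\ge2$, $b_l$ is the alternating series $\sum_{k\ge2}(-1)^k(k^2-1)k^{-2l}$, whose terms decrease in modulus. Hence
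\begin{equation}\label{eq:b}
0<b_l\le3\cdot4^{-l}\qquad(l\ge0).
\end{equation}

\subsection{Lowering the level}

\begin{lem}\label{lem:lower}
Let $\bd$ be a non-empty tuple with an even number of entries and $\|\bd\|\le D$. There are real numbers $\alpha_{s,\mathbf{f}}$, independent of $N$, such that for all even $N\ge2D^2$,
\[
v_{0,\bd}(N)=1+\sum_{s=1}^D\sum_{\mathbf{f}}\alpha_{s,\mathbf{f}}\,v_{s,\mathbf{f}}(N)+r(N),
\]
where $\mathbf{f}$ runs over non-empty tuples and
\[
\sum_{\mathbf{f}}|\alpha_{s,\mathbf{f}}|\,2^{\|\mathbf{f}\|}\le C\,(40D^2)^s\,2^{\|\bd\|},\qquad|r(N)|\le\frac{C\,2^{\|\bd\|-D}}{N}.
\]
\end{lem}

\begin{proof}
We pass from $\bd$ to $(0,0)$ by moves of two kinds:
\begin{enumerate}
\item[(1)] lower a positive entry by one;
\item[(2)] replace $0^{n+2}$ by $(1,0^{n-1})$, where $n\ge2$.
\end{enumerate}
Each move reduces the size by one, so there are fewer than $D$ moves. The change in the bracket $[\,\cdot\,]_N$ is given by \eqref{eq:diff} for a move of kind (1), and by \eqref{eq:kdv} for a move of kind (2). Adding these identities expresses $[\bd]_N-W_{N,2}$ through brackets of lower level and products of two such brackets.

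We sort the products as follows. If one factor has level less than $D$, we regard that factor as a coefficient. It does not depend on $N$, and the other factor has level $N-s$ with $1\le s\le D$. By symmetry we may assume that the first factor is the small one, at the cost of a factor $2$. The products in which both factors have level at least $D$ make up the remainder. Dividing by $W_{N,2}$ gives an identity of the stated form, and we now bound its terms.

\emph{Coefficients.} We will use two facts. A non-zero bracket of level $m_1$ has at most $m_1+2$ entries. A set with fewer than $D$ elements has at most $D^s$ subsets with at most $s$ elements.

Consider a move of kind (1) and the term $R_N(d+l,\be)$ in \eqref{eq:diff}. Every tuple occurring in it has size at most $\|\bd\|+l$, and there are at most $D(l+1)$ pairs $(i,j)$. The first two sums in $R_N$ have $s=1$, and their coefficients add up to at most $CD(l+1)$.

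In the third sum, $s=m_1+1\ge2$, and only sets with $|I|\le s$ contribute. By \eqref{eq:envelope} and Lemma \ref{lem:w}(a), the small factor is at most $Cw_{s-1}\le C40^sD^{s-2}$. So for every $s\ge1$, the coefficients of the brackets of level $N-s$ add up to at most
\[
C40^sD^{2s-1}(l+1).
\]
By \eqref{eq:b}, the series $\sum_lb_l2^l(l+1)$ converges. The move therefore contributes at most $C40^sD^{2s-1}2^{\|\bd\|}$ to $\sum_{\mathbf{f}}|\alpha_{s,\mathbf{f}}|2^{\|\mathbf{f}\|}$.

For a move of kind (2) we have $s=m_1$, and again only sets with $|I|\le s$ contribute. The small factor is at most $Cw_s\le C40^sD^{s-1}$, and all tuples have size at most $\|\bd\|$. So the same bound holds. Summing over the moves gives the bound on the coefficients.

\emph{Remainder.} There are at most $2^{\|\bd\|}$ sets $I$, and $\sum_lb_l(l+1)$ converges. Apply \eqref{eq:envelope} and Lemma \ref{lem:w}(c), with $m=N-1$ or $m=N$. The discarded products of one move then add up to at most $CD\,2^{\|\bd\|-D}N^{-2}w_N$. Sum over the moves, divide by $W_{N,2}\ge w_N/C$, and use $D^2\le N$.
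\end{proof}

\begin{rem}\label{rem:sinh}
Since $v_{s,\mathbf{f}}\le CN^{-s}$, the lemma shows that $v_{0,(d_1,d_2)}(N)\to1$ as $N\to\infty$. Dominated convergence in \eqref{eq:poly} then gives \eqref{eq:sinh}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:volumes}}\label{ss:contraction}

Choose a universal $B_0>40$ so large that $C\sum_{s\ge1}(40/B_0)^s\le\frac12$, where $C$ is the constant in Lemma \ref{lem:lower}. Then choose an even integer
\[
A\ge B_0+2+2B_0\sum_{l\ge1}|c_l|\,2^{l+1}.
\]
Put $B=B_0D^2$, and regard the $v_{s,\bd}$ as functions on $\mathcal{N}_D$. Define
\[
E_k=\sup_{0\le s\le D}\ \sup_{\bd}\ B^s\,2^{-\|\bd\|}\,\delta_k(v_{s,\bd}).
\]
Since $N\ge B$ on $\mathcal{N}_D$, we have $\delta_0(v_{s,\bd})\le CB^{-s}$, and so $E_k\le E_0\le C$. We claim that
\begin{equation}\label{eq:contract}
E_{k+1}\le\tfrac12E_k+C2^{-D}\qquad(k\ge0).
\end{equation}
We bound $B^s2^{-\|\bd\|}\delta_{k+1}(v_{s,\bd})$ in three cases.

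\emph{Case 1: $\|\bd\|>D$.} Here $\delta_{k+1}(v_{s,\bd})\le\delta_0(v_{s,\bd})\le CB^{-s}$, which gives the bound $C2^{-D}$.

\emph{Case 2: $\|\bd\|\le D$ and $s=0$.} We may assume that $\bd$ has an even number of entries, as otherwise $v_{0,\bd}=0$. We have $\delta_{k+1}(1)=0$ and $\delta_{k+1}(v_{s,\mathbf{f}})\le B^{-s}2^{\|\mathbf{f}\|}E_k$. So Lemma \ref{lem:lower} gives
\[
2^{-\|\bd\|}\delta_{k+1}(v_{0,\bd})\le C\sum_{s=1}^D\left(\frac{40D^2}{B}\right)^sE_k+C2^{-D}\le\tfrac12E_k+C2^{-D}.
\]

\emph{Case 3: $\|\bd\|\le D$ and $s\ge1$.} The dilaton equation \eqref{eq:dilaton} at level $N-s$ can be written as
\[
v_{s,\bd}=\frac1N\Bigg(s\,v_{s,\bd}+\sum_{l\ge1}c_l\,v_{s-1,(l,\bd)}\Bigg).
\]
The tuple $(l,\bd)$ has size $\|\bd\|+l+1$. By \eqref{eq:delta} and the choice of $A$,
\[
B^s2^{-\|\bd\|}\delta_{k+1}(v_{s,\bd})\le\frac1{AD^2}\Bigg(D+B\sum_{l\ge1}|c_l|\,2^{l+1}\Bigg)E_k\le\tfrac12E_k.
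\]

This proves \eqref{eq:contract}. Iterating it $D$ times gives $E_D\le C2^{-D}$, and hence
\[
\delta_D(v_{s,\bd})\le C\,2^{\|\bd\|-D}D^{-2s}
\]
for all $0\le s\le D$ and all $\bd$. Finally, by \eqref{eq:poly},
\[
\delta_D\left(\frac{W_{N-s,n}(\bx)}{W_{N,2}}\right)\le C\,2^{n-D}D^{-2s}\prod_{i=1}^n\sum_{d\ge0}\frac{2^d(x_i/2)^{2d}}{(2d+1)!}\le C\,2^{n-D}D^{-2s}e^{|\bx|},
\]
which is Theorem \ref{thm:volumes}.\qed

\end{document}
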